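\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\tr{\mathop{\rm tr}\nolimits}
\def\la{\langle}
\def\ra{\rangle}
\def\mF{\mathcal F}

\title{Complete triality selection rules of\\ Cartan's octonion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Cartan's trilinear coupling of a vector and two spinors of $Spin(8)$, with any number of external particles and of loops. We prove that all invariant couplings are generated by 32 primitive ones, which form 10 triality orbits and involve at most 9 particles. None can be omitted. We also prove that every linear identity among Cartan's diagrams follows from the composition law of the octonions and their dimension.

For a Higgs boson coupled to the spinor pairs $\Phi$ and $\Psi$, we find all selection rules for final states containing a vector. In a four-dimensional realization by spinless fields, every channel that these rules allow is open at tree level or at one loop. The combination $\Psi-\Phi$, whose four-photon amplitude Furui expected to cancel, decays into $n$ vectors if and only if $n$ is even and $n\ge8$.

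The ratio 5 and the fraction $2/3$ proposed for the dark sector are recovered as statements about numbers of channels. The ratio never exceeds 5.
\end{abstract}

\section{Introduction}
In four dimensions, spinors and vectors are objects of different kinds. In eight dimensions, Cartan \cite{Cartan} found a trilinear form in a vector and two spinors whose symmetries $G_{ij}$, $G_{ijk}$ permute the three spaces. This is triality.

In 2014, Furui \cite{F14} took this form as an interaction vertex and identified the Higgs boson with spinor pairs $\Psi$ and $\Phi$. From sixteen one-loop diagrams he argued that their four-photon amplitudes cancel, while two photons can be produced through lepton pairs. The two-photon channel was pursued in \cite{F15}. He also related the five nontrivial triality transformations to the abundance of dark matter \cite{F12,F14}. To go beyond individual diagrams, one needs all invariants of the three representations of $Spin(8)$ and all relations among them.

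Weyl \cite{Weyl} solved both problems for vectors alone. Schwarz \cite{Schwarz} solved them for $G_2$ and for spinors of $Spin(7)$, and Kotrbat\'y and Wannerer \cite{KW} found generators for vectors and spinors of $Spin(7)$ together. For $Spin(8)$, lists of invariants with a few spinors are used in supersymmetric gauge theory \cite{PS,Nii}. McNamara and Savage \cite{MS} showed that diagrams of $\gamma$ matrices span the invariants of pin and spin groups, and characterized the relations abstractly as the negligible morphisms. Complete explicit diagram relations are known for $G_2$ \cite{Kup} and, since 2026, for $Spin(2n+1)$ \cite{BER}.

The three-coloured diagrams that we use appear in Westbury \cite{West}, who asked which relations can be derived from their defining one. Holland and Sparling \cite{HS} recently applied them to the magic square.

In this paper we give a minimal set of generators for arbitrarily many vectors and spinors of both chiralities (Theorem 1). We give a complete set of diagram relations (Theorem 2), which answers Westbury's question in the octonion case. To our knowledge both results are new. We then derive the selection rules for Higgs decay to all orders, and prove that they cannot be strengthened (Theorem 3).

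No propagators are specified in \cite{F14}, so an interpretation is needed. We treat the $Spin(8)$ indices as internal ones. Theorems 1 and 2 do not depend on this choice. Theorem 3 concerns the model, and is not a prediction for the observed Higgs boson.

\section{Cartan's model and the list of its couplings}
We write $x=(E,E')\in V_1$, $\phi=(A,B)\in V_2$ and $\psi=(C,D)\in V_3$, and call the index of $V_i$ its \emph{colour}. Each $V_i$ is a copy of the octonions with the Euclidean product. After a complex change of basis, Cartan's form is
\[
\mF(x,\phi,\psi)={\rm Re}\,\big((x\cdot\phi)\cdot\psi\big).
\]
The triples of rotations preserving $\mF$ form the group $G=Spin(8)$, which maps onto each $SO(V_i)$ \cite{Cartan,Baez}. The cyclic permutation of the arguments and
\[
G_{23}:(x,\phi,\psi)\mapsto(\bar x,\bar\psi,\bar\phi)
\]
also preserve $\mF$, and generate the triality group $S_3$. On $V_1$, $G_{23}$ has determinant $-1$.

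For $u,v$ of different colours, define $uv=vu$, of the third colour, by letting $\la uv,w\ra$ be the value of $\mF$ on $u,v,w$ put in colour order. From now on, juxtaposition means this product. The composition law $|uv|=|u||v|$ polarizes to
\begin{equation}\label{comp}
\la uv,u'v'\ra+\la u'v,uv'\ra=2\la u,u'\ra\la v,v'\ra ,
\end{equation}
or equivalently $(uv)u'+(u'v)u=2\la u,u'\ra v$.

On $S=V_2\oplus V_3$ put $\gamma(x)s=xs$. The matrices $\gamma_a$, $a=1,\dots,8$, are symmetric, obey $\{\gamma_a,\gamma_b\}=2\delta_{ab}$ and generate ${\rm End}\,S$. Let $\Pi_2,\Pi_3$ be the projectors on $V_2,V_3$, and let $\omega=\Pi_2-\Pi_3$. We write $\gamma_{a_1\dots a_k}$ or $\gamma(x_1\wedge\dots\wedge x_k)$ for antisymmetrized products, and sum over repeated indices. With a suitable orientation $\gamma_1\cdots\gamma_8=\omega$, so that
\begin{equation}\label{dual}
\gamma_{a_1\dots a_8}=\epsilon_{a_1\dots a_8}\,\omega,\qquad
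\epsilon_{a_1\dots a_8}\gamma_{a_8}=\omega\,\gamma_{a_1\dots a_7}.
\end{equation}
By triality, the same holds with the colours permuted.

We use Weyl's two theorems \cite[Ch.~II, \S\S9, 17]{Weyl}. The multilinear $SO(8)$ invariants of vectors are spanned by products of $\delta$'s with at most one $\epsilon$. All relations among the $\delta$'s and $\epsilon$'s follow from
\begin{equation}\label{weyl}
\sum_{r=0}^8(-1)^r\delta_{ba_r}\epsilon_{a_0\dots\widehat{a_r}\dots a_8}=0,\qquad
\epsilon_{a_1\dots a_8}\epsilon_{b_1\dots b_8}=\det(\delta_{a_ib_j}).
\end{equation}
Weyl also lists the vanishing of the $9\times9$ determinant of $\delta$'s, which follows from (\ref{weyl}) on expanding along a column.

A \emph{coupling} of type $(a,b,c)$ is a $G$-invariant multilinear form in $a$ vectors $x$, $b$ spinors $\phi$ and $c$ spinors $\psi$. The group $G$ contains the sign change of any two colours, so a nonzero coupling has
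\begin{equation}\label{centre}
a\equiv b\equiv c\pmod 2 .
\end{equation}
A coupling \emph{factorizes} if it is a sum of products of couplings with fewer arguments.

\begin{theorem}
Every coupling is a linear combination of products of the couplings in Table 1 and their triality images. In each of these 32 types, the couplings modulo those that factorize form a space of dimension one. In every other type, all couplings factorize.
\end{theorem}

\begin{table}[htb]
\centering
\caption{The primitive couplings.}
\medskip
\begin{tabular}{lll}
Type & Coupling & Types in the orbit\\ \hline
$(2,0,0)$ & $\la x_1,x_2\ra$ & 3\\
$(k,1,1)$, $k=1,3,5,7$ & $\la\phi,\gamma(x_1\wedge\dots\wedge x_k)\psi\ra$ & 1, 3, 3, 3\\
$(k,2,0)$, $k=2,4,6$ & $\la\phi_1,\gamma(x_1\wedge\dots\wedge x_k)\phi_2\ra$ & 3, 6, 6\\
$(2,2,2)$ & $\mF(\phi_1\psi_1,\ \psi_2x_1,\ x_2\phi_2)$ & 1\\
$(8,0,0)$ & $\det(x_1,\dots,x_8)$ & 3\\ \hline
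\end{tabular}
\end{table}

By polarization, the polynomial invariants of any number of copies of $V_1,V_2,V_3$ are therefore generated in degree at most 9, and this bound is sharp.

The proof uses diagrams. A \emph{diagram} is a trivalent graph with labelled external legs and coloured edges, in which the three colours meet at each vertex. Lines and circles without vertices are allowed. Its value is the coupling obtained by putting $\mF$ at each vertex and contracting along the edges. A \emph{tree} is a connected diagram without cycles, and a \emph{ring} is a cycle along which two colours alternate.

A \emph{flip} at an internal edge exchanges two half-edges of equal colour attached to its two ends. If it turns $\Gamma$ into $\Gamma'$, then (\ref{comp}) reads
\begin{equation}\label{flip}
\Gamma+\Gamma'=2\Gamma'',
\end{equation}
where $\Gamma''$ has two vertices fewer. We shall use the following observation repeatedly.
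\begin{quote}
$(*)$ If three consecutive edges of a path or cycle have three different colours, a flip at the middle edge makes the outer two meet. The middle edge is thereby deleted from the path or cycle.
\end{quote}

\subsection{The removal of loops}
\begin{lemma}\label{loops}
Every coupling is a linear combination of products of trees and determinants of eight arguments of one colour.
\end{lemma}

\begin{proof}
We first recall why diagrams span the couplings (compare \cite{MS}). By (\ref{centre}), the spinor arguments can be grouped in pairs. The bilinears $\la s,\gamma_{a_1\dots a_k}s'\ra$ embed $S\otimes S$ equivariantly in $\bigoplus_{k\le8}V_1^{\otimes k}$. A coupling is thus the restriction of an $SO(8)$ invariant of vectors, which is built from $\delta$ and $\epsilon$. By (\ref{dual}), $\epsilon$ is a combination of rings with eight vertices.

Now use induction on the number of vertices, and let $\Gamma$ be a connected diagram with a cycle. A circle without vertices equals 8. Otherwise we work modulo diagrams with fewer vertices, so that a flip only changes the sign. By $(*)$ we may assume that the cycle is a ring.

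The legs of this ring have one colour, so Weyl's theorem expresses it through $\delta$'s and at most one $\epsilon$. Every term has fewer vertices than the ring, unless the ring has eight vertices and the term is $\epsilon$. If two legs of this $\epsilon$ are joined, the term vanishes. If a leg ends at another vertex, the second identity in (\ref{dual}) replaces nine vertices by seven. In the remaining case all eight legs are external, and the term is a determinant.
\end{proof}

\subsection{The transformation of trees by flips}
The next lemma has a planar relative in work on the four colour theorem \cite{GP}.

\begin{lemma}\label{conn}
Any two trees with the same labelled and coloured legs are connected by flips.
\end{lemma}

\begin{proof}
Use induction on the number $n$ of legs, the case $n\le3$ being trivial. Some two legs of a tree meet at a vertex, so there are legs $u,v$ of different colours, say 1 and 2. Fix such a pair.

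Suppose that all other legs have colour 3. Each branch off the path from $u$ to $v$ is then a single leg, since a larger branch has legs of two colours. Flips exchange neighbouring branches, and so connect all trees.

Otherwise we claim that flips can make $u$ and $v$ meet at a vertex. By $(*)$ we may assume that the path between them has colours $1,2,\dots,1,2$. Suppose that it has at least four edges. Its branches begin with edges of colour 3, and by assumption one of these edges is internal. A flip there inserts an edge of colour 3 into the path. Four consecutive edges around this place, with colours $ijij$, become $i3jij$, $ij3ij$ or $iji3j$. By $(*)$,
\[
i3jij\ \text{ or }\ ij3ij\ \to\ i3ij\ \to\ i3j\ \to\ ij ,
\]
and the third case is the mirror image of the first. The path has lost two edges, and repetition proves the claim.

We bring both trees to this form, regard $uv$ as one leg, and apply the induction hypothesis.
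\end{proof}

\subsection{The trees that factorize}
We write $\equiv$ for equality modulo couplings that factorize. If $\Gamma$ in (\ref{flip}) is a tree, $\Gamma''$ is a product of two trees. Hence inside any tree we may use
\begin{equation}\label{rule}
(uv)u'\equiv-(u'v)u .
\end{equation}
The only tree with legs of one colour is the single line. By Lemmas \ref{loops} and \ref{conn}, the couplings of a given type therefore span at most one dimension modulo $\equiv$. If one tree of a type factorizes, so do all couplings of that type.

\begin{lemma}\label{fact}
The types $(3,3,1)$ and $(8,2,0)$ factorize.
\end{lemma}

\begin{proof}
Put $\chi=(x_1\phi_1)x_2\in V_2$ and
\[
T=\big\la((\chi x_3)\phi_2)\phi_3,\ \psi\big\ra .
\]
By (\ref{rule}), the class of $T$ is odd under $x_1\leftrightarrow x_2$, under $x_2\leftrightarrow x_3$ and under $\phi_2\leftrightarrow\phi_3$. The same rule with $u=\chi$, $u'=\phi_2$ gives
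\[
T\equiv-\big\la\big(((x_1\phi_1)x_2)(x_3\phi_2)\big)\phi_3,\ \psi\big\ra .
\]
Taking $u=x_1\phi_1$, $u'=x_3\phi_2$ shows that this class is odd under the simultaneous exchange $x_1\leftrightarrow x_3$, $\phi_1\leftrightarrow\phi_2$. It is odd under $x_1\leftrightarrow x_3$ alone, so it is even under $\phi_1\leftrightarrow\phi_2$. A quantity symmetric in $\phi_1,\phi_2$ and antisymmetric in $\phi_2,\phi_3$ vanishes. Thus $T\equiv0$.

For the second type, (\ref{rule}) and (\ref{dual}) give
\[
\la\phi_1,\gamma(x_1)\cdots\gamma(x_8)\phi_2\ra\equiv\det(x_1,\dots,x_8)\la\phi_1,\phi_2\ra\equiv0.\qedhere
\]
\end{proof}

Every tree with more than three legs arises from a smaller tree by replacing a leg with a product of two legs. This changes $(a,b,c)$ to $(a-1,b+1,c+1)$, up to a permutation of the colours, and it preserves factorization. Lemma \ref{fact} therefore disposes also of
\[
(3,3,1)\to(4,2,2)\to(5,3,1)\to(6,2,2).
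\]
We list all steps that start from $(1,1,1)$, up to permutations, and stop at the underlined types, which factorize:
\begin{align*}
(1,1,1)&\to(2,2,0), & (4,2,0)&\to(5,1,1),\ \underline{(3,3,1)},\\
(2,2,0)&\to(3,1,1), & (5,1,1)&\to(6,2,0),\ \underline{(4,2,2)},\\
(3,1,1)&\to(4,2,0),\ (2,2,2), & (6,2,0)&\to(7,1,1),\ \underline{(5,3,1)},\\
(2,2,2)&\to\underline{(3,3,1)}, & (7,1,1)&\to\underline{(8,2,0)},\ \underline{(6,2,2)}.
\end{align*}
Hence every type outside the orbits of Table 1 factorizes.

\subsection{The couplings that do not factorize}
The type $(2,0,0)$ is clear. Consider a product of two couplings with total type $(k,1,1)$ or $(k,2,0)$, $k\le7$, or $(8,0,0)$. By (\ref{centre}) neither factor contains exactly one spinor. So one factor contains only vectors, and fewer than eight of them. It is a sum of products of $\delta$'s, and antisymmetrization in all the vectors annihilates the product. The couplings of these types in Table 1 are antisymmetric in the vectors and nonzero, so they do not factorize.

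A product of type $(2,2,2)$ either contains an inner product or has the form $\mF\mF$. The latter is even under the simultaneous exchange of all three pairs of arguments. Both kinds are annihilated by antisymmetrization in each of the three pairs. On the other hand, each $\wedge^2V_i$ is the adjoint representation, and $\la[X_1,X_2],X_3\ra$ with $X_i\in\wedge^2V_i$ is a nonzero coupling antisymmetric in each pair. This type therefore does not factorize, and any of its trees represents the nonzero class. Induction on the number of arguments completes the proof of Theorem 1. \qed

\subsection{Application to channels with more than one colour}
\begin{corollary}\label{span}
If the arguments have at least two colours, the couplings are spanned by trees.
\end{corollary}

\begin{proof}
Take a product as in Lemma \ref{loops}. If it contains $\det(u_1,\dots,u_8)$, another factor has an argument $v$ of a different colour. We absorb the determinant by $\det(u_1,\dots,u_8)v=\pm\gamma(u_1\wedge\dots\wedge u_8)v$. If the other factor is a tree, we obtain a sum of trees. If it is a determinant, one of its legs now ends at a vertex, and the second identity in (\ref{dual}) again gives a sum of trees.

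We may thus assume that all factors are trees. If there are several, two of them contain edges of different colours. Equation (\ref{comp}), read from right to left, joins these two into a sum of two trees. We repeat this until one factor is left.
\end{proof}

\section{Cancellations among Cartan's diagrams}
Identities among diagrams can arise from Fierz rearrangement, from antisymmetrizing nine indices, or from (\ref{dual}). We show that none of these is an independent rule.

\begin{theorem}
A linear combination of diagrams has value zero if and only if it can be reduced to zero by two local rules: relation (\ref{comp}) in its three colourings, and the replacement of a circle by 8.
\end{theorem}

Only necessity needs proof. Throughout this section, equalities are \emph{formal}: they hold between diagrams modulo the two rules. In particular, (\ref{dual}) and (\ref{weyl}) may not be assumed.

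We keep the matrix notation. The symbol $\gamma_a$ is a vertex, $\Pi_j$ is a line of colour $j$, a product joins spinor lines and a trace closes them. Two colourings of (\ref{comp}) give $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. The colouring of a vertex gives $\omega\gamma_a=-\gamma_a\omega$.

\subsection{The reconnection of two spinor lines}
Let $X$ stand for a slot with two spinor legs, and let $\tau X=X^T$ exchange them. We call $X$ odd if the legs have different colours, and even otherwise. We call an operation \emph{split} if it is a linear combination of maps
\[
X\mapsto Y\tr(ZX),
\]
where $Y,Z$ are words in the $\gamma_a$ and $\omega$, possibly with contracted vector indices. A split operation stays split when it is preceded or followed by $\tau$, or by left or right multiplication with $\gamma_a$ or $\omega$.

\begin{lemma}\label{fierz}
The identity operation is split.
\end{lemma}

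\begin{proof}
The third colouring of (\ref{comp}), in which the internal edge is a vector, says that for odd $X$
\begin{equation}\label{third}
\gamma_aX\gamma_a=2X^T-\sum_{j=2,3}\Pi_j\gamma_a\tr(\gamma_a\Pi_jX^T).
\end{equation}
We introduce the usual creation and annihilation operators of a Clifford algebra,
\[
c_a^\pm X=\tfrac12(\gamma_aX\pm\omega X\omega\gamma_a),\qquad N=c_a^+c_a^- .
\]
The Clifford relation gives $\{c_a^+,c_b^-\}=\delta_{ab}$ and $\{c_a^\pm,c_b^\pm\}=0$. Hence $[N,c_a^\pm]=\pm c_a^\pm$ and $c_a^-c_a^+=8-N$.

On odd $X$ we have $NX=4X+\frac12\gamma_aX\gamma_a$. There $N$ commutes with $\tau$, and $N-4-\tau$ is split by (\ref{third}). So is
\[
h(N):=(N-3)(N-5)=(N-4+\tau)(N-4-\tau).
\]
A product of two operators $c^\pm$ preserves oddness. The following are therefore also split on odd $X$:
\begin{align*}
c_a^+c_b^+\,h(N)\,c_b^-c_a^-&=N(N-1)(N-5)(N-7),\\
c_a^-c_b^-\,h(N)\,c_b^+c_a^+&=(8-N)(7-N)(N-1)(N-3).
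\end{align*}
These three polynomials in $N$ have no common root, so a combination of them with polynomial coefficients equals 1. This proves the lemma for odd $X$. For even $X$, we apply the odd case to $\gamma_aX$ in $X=\frac18\gamma_a(\gamma_aX)$.
\end{proof}

\subsection{Diagrams with vector legs only}
Such a diagram consists of closed spinor lines and of vector lines. The Clifford relation reduces each closed spinor line to $\delta$'s multiplied by $\tr\gamma_{a_1\dots a_k}$ or $e_k=\tr(\omega\gamma_{a_1\dots a_k})$, with $k$ even. The first trace is 16 for $k=0$. It vanishes for $k>0$, because a cyclic shift of its indices is an odd permutation.

For $e_k$ we use an argument familiar from $\gamma_5$ in dimensional regularization \cite{Collins}. Since $\gamma_b\gamma_{a_1\dots a_k}\gamma_b=(8-2k)\gamma_{a_1\dots a_k}$ and $\gamma_b\omega\gamma_b=-8\omega$, cyclicity gives $(8-2k)e_k=-8e_k$. Only $e_8$ survives. We \emph{define} the formal $\epsilon$ as $e_8/16$. Its value is the usual $\epsilon$.

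The first relation in (\ref{weyl}) follows from $\tr(\omega\{\gamma_b,\gamma_{a_0\dots a_8}\})=0$ and
\[
\{\gamma_b,\gamma_{a_0\dots a_8}\}=2\sum_r(-1)^r\delta_{ba_r}\gamma_{a_0\dots\widehat{a_r}\dots a_8}.
\]
For the second, apply Lemma \ref{fierz} to a pair of edges, one from each ring in $\epsilon_{a_1\dots a_8}\epsilon_{b_1\dots b_8}$. The two rings merge into one. Thus $\epsilon\epsilon=U_0+U_1$, where $U_0$ contains only $\delta$'s and each term of $U_1$ contains one $\epsilon$. The exchange of colours 2 and 3 preserves the rules and changes the sign of $\epsilon$. So also $\epsilon\epsilon=U_0-U_1$, and hence $\epsilon\epsilon=U_0$. Antisymmetrizing in the $a$'s and in the $b$'s gives $\epsilon\epsilon=\lambda\det(\delta_{a_ib_j})$ with a number $\lambda$. Taking values shows that $\lambda=1$.

Every diagram with vector legs only is now formally a sum of products of $\delta$'s and at most one $\epsilon$, with no contractions left. Relations (\ref{weyl}) hold formally. By Weyl's second theorem, a combination of such diagrams with value zero is formally zero.

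\subsection{Diagrams with spinor legs}
Let $\Gamma$ be any combination with value zero. Its spinor legs are even in number, since each open spinor line has two ends. Group them in pairs and apply Lemma \ref{fierz} to each pair. This writes $\Gamma$ as a sum of terms in which words $Y$ are contracted with combinations $\Gamma_Z$, obtained from $\Gamma$ by closing each pair with a word $Z$. Each $\Gamma_Z$ has value zero and only vector legs, so it is formally zero. Hence so is $\Gamma$, and Theorem 2 is proved. \qed

\section{Decays of a Higgs boson into vectors and spinors}
Let a scalar $H$ couple to $\alpha\Phi+\beta\Psi$, where $\Phi=\la\phi,\phi\ra$, $\Psi=\la\psi,\psi\ra$ and $(\alpha,\beta)\ne(0,0)$. We work to first order in this coupling and to any order in $\mF$. We assume that each Feynman graph is a Cartan diagram times a space-time factor. When all final particles are vectors, we also assume that this factor is unchanged by exchanging the $\phi$ and $\psi$ lines.

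The simplest realization has spinless fields in four dimensions:
\begin{equation}\label{L}
\mathcal L=\tfrac12\big[(\partial x)^2+(\partial\phi)^2+(\partial\psi)^2-m^2(\Phi+\Psi)-H(\alpha\Phi+\beta\Psi)\big]-g\mF ,
\end{equation}
with $m,g>0$. The word ``vector'' still refers to $V_1$.

A channel consists of $n\ge2$ particles with colours $i_1,\dots,i_n$, at least one of them a vector, in an internal state $\Theta\in V_{i_1}\otimes\dots\otimes V_{i_n}$. Complex coefficients are allowed. The momenta are $p_1,\dots,p_n$, with sum $P$, and the Higgs mass $M=\sqrt{P^2}$ is left free. Let $\Theta_0$ be the $G$-invariant part of $\Theta$. By Theorem 1, $\Theta_0=0$ exactly when all products of primitive couplings vanish on $\Theta$. If all particles are vectors, let $\Theta_\pm$ be the parts of $\Theta_0$ even and odd under $G_{23}$.

\begin{theorem}
{\rm(a)} The amplitude vanishes to all orders if $\Theta_0=0$, or if all particles are vectors and
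\begin{equation}\label{sel}
(\alpha+\beta)\Theta_+=0,\qquad(\alpha-\beta)\Theta_-=0 .
\end{equation}
{\rm(b)} In the model (\ref{L}) every other channel is open. If it contains spinors, its tree amplitude is nonzero for almost all physical momenta. If it does not, its one-loop amplitude is nonzero for almost all physical momenta with $M<2m$.
\end{theorem}

\subsection{The forbidden channels}
Part (a) is a symmetry argument like Furry's theorem. Diagrams are $G$-invariant, so they depend only on $\Theta_0$. For a final state of vectors, pair each graph having $H$ on a $\phi$ line with the graph in which $\phi$ and $\psi$ are exchanged. Apart from the common space-time factor, the pair contributes
\[
\alpha\Gamma(\Theta)+\beta\Gamma(G_{23}\Theta)=(\alpha+\beta)\Gamma(\Theta_+)+(\alpha-\beta)\Gamma(\Theta_-).
\]
This proves (a). For (b) we must exclude cancellations among the space-time factors, on shell and in four dimensions.

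\subsection{Higgs boson decay into vectors with spinors}
A tree graph for the decay is a tree $T$ with $H$ inserted on an edge. We regard it as a binary tree $R$ rooted at $H$. Up to a common constant it contributes $T(\Theta)K_R$ times $0$, $\alpha$ or $\beta$, according to the colour of that edge, where
\[
K_R=\prod_J\frac1{P_J^2-m_J^2},\qquad P_J=\sum_{j\in J}p_j .
\]
Here $J$ runs over the sets of final particles descending from the internal lines of $R$. The set $J$ determines the colour of its line, and hence the mass $m_J$.

We claim that the $K_R$ are linearly independent. Physical momenta are Zariski dense in the product of the complex mass shells, so we may use complex momenta. For $n=2$ there is a single function, equal to 1.

Let $n\ge3$ and $\sum c_RK_R=0$. Choose particles $i,j$ of different colours, and a nonzero momentum $q$ on the mass shell of the third colour. We can write $q=p_i+p_j$ with nonzero on-shell $p_i,p_j$. If $q^2=m^2$, take the massless one orthogonal to $q$. If $q^2=0$, take $p_i$ orthogonal to $q$.

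The denominator of $J=\{i,j\}$ now vanishes. Every other denominator involves one of the remaining momenta, and is nonzero when these are generic. The residue of the relation is a relation for $n-1$ particles, among the trees in which $i$ and $j$ meet at a vertex. By induction their coefficients vanish. Every $R$ contains such a pair, which proves the claim.

If $\Theta_0\ne0$, Corollary \ref{span} gives a tree with $T(\Theta)\ne0$. It has edges of all three colours, so some insertion of $H$ has a nonzero coefficient. The amplitude is therefore a nonzero rational function.

\subsection{Higgs boson decay into $n$ vectors}
For odd $n$ we have $\Theta_0=0$, so let $n$ be even. The only one-loop graphs are rings carrying $H$ and the $n$ vectors. With Feynman parameters, the amplitude is a nonzero constant times $\sum_{\sigma\in S_n}c_\sigma I_\sigma$, where
\begin{align*}
c_\sigma&=\Theta^{a_1\dots a_n}\tr\big[(\alpha\Pi_2+\beta\Pi_3)\gamma_{a_{\sigma(1)}}\cdots\gamma_{a_{\sigma(n)}}\big],\\
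I_\sigma&=\int_{0\le u_1\le\dots\le u_n\le1}\frac{d^nu}{(m^2-Q_\sigma)^{n-1}},\qquad
Q_\sigma=\sum_{i<j}2p_{\sigma(i)}\!\cdot p_{\sigma(j)}\,u_i(1-u_j).
\end{align*}
Transposition shows that reversing the ordering $\sigma$ leaves $c_\sigma$ unchanged. Since $0\le Q_\sigma\le M^2/4$, the amplitude is real analytic in the connected region $M<2m$. It suffices to show that (\ref{sel}) holds if the amplitude vanishes identically.

\begin{lemma}\label{indep}
If $\sum c_\sigma I_\sigma$ vanishes identically, then every $c_\sigma$ is zero.
\end{lemma}

\begin{proof}
The case $n=2$ is immediate, so let $n\ge4$. We first extract the leading threshold singularity. Scaling the momenta and expanding gives $\sum c_\sigma\int Q_\sigma^r\,d^nu=0$ for all integers $r\ge0$.

If no two momenta are collinear, $Q_\sigma$ attains its maximum only at $u_1=\dots=u_n=\frac12$. Put $y=u_1-\frac12$, $z_k=u_{k+1}-u_k\ge0$, and
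\[
d(J)=P_J\cdot(P-P_J),\qquad d_k^\sigma=d(\{\sigma(1),\dots,\sigma(k)\})>0 .
\]
Then
\[
Q_\sigma=\frac{M^2}4-\sum_{k=1}^{n-1}d_k^\sigma z_k-M^2y^2+O(|y||z|+|z|^2).
\]
As $r\to\infty$, Laplace's method gives
\[
\int Q_\sigma^r\,d^nu\sim\Big(\frac{M^2}4\Big)^{r+n-1}r^{1-n}\sqrt{\frac\pi{4r}}\ \prod_{k=1}^{n-1}\frac1{d_k^\sigma}.
\]
The prefactor does not depend on $\sigma$. Hence
\begin{equation}\label{rat}
\sum_\sigma\frac{c_\sigma}{d_1^\sigma\cdots d_{n-1}^\sigma}=0 ,
\end{equation}
and this rational identity extends to complex null momenta.

We now isolate one ordering. In a real slice of $\mathbb C^4$ with signature $(++--)$, put $\theta=\pi/n$ and
\[
q_k=\big(\mu\cos k\theta,\ \mu\sin k\theta,\ (-1)^k\nu\cos k\theta,\ (-1)^k\nu\sin k\theta\big),
\]
where $\mu^2-\nu^2=1$ and $\mu^2+\nu^2=1/\cos\theta$. Then $q_k\cdot q_{k+l}$ equals $\cos l\theta$ for even $l$, and $\cos l\theta/\cos\theta$ for odd $l$. The momenta $p_j=q_j-q_{j-1}$ are therefore null, and they are nonzero. Since $q_n=-q_0$, we have $P^2=4$ and $d(J)=1-(q_0+P_J)^2$. For $0\le k<j\le n$ this gives
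\[
d(\{1,\dots,k\}\cup\{j\})=-2q_k\cdot p_j=2\tan\theta\,\sin\Big(2\Big\lfloor\frac{j-k}2\Big\rfloor\theta\Big),
\]
which vanishes only for $j-k=1$ or $j-k=n$.

Suppose that all $n-1$ denominators of an ordering vanish at this point. A set and its complement have the same $d$, so the case $k=0$ shows that the two ends of the ordering are $1$ and $n$. Up to reversal it starts with 1. The cases $k\ge1$ then force it to be $1,2,\dots,n$.

Each $d(J)$ that vanishes at this point has a nonzero differential on the product of the null cones. Otherwise $P-P_J$ would be proportional to $p_j$ for $j\in J$, and $P_J$ to $p_l$ for $l\notin J$. Both would be null, giving $P^2=2d(J)=0$, a contradiction. Along a generic curve through the point, all vanishing denominators thus have simple zeros.

Only the identity ordering and its reverse contribute a pole of order $n-1$ to (\ref{rat}), and their terms are equal. So $c_{\rm id}=0$. Relabelling the momenta gives the same for every $\sigma$.
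\end{proof}

Now symmetrize $c_\sigma=0$ in consecutive pairs of positions. This shows that $8(\alpha+\beta)\,\delta\cdots\delta$ vanishes on $\Theta$, for every pairing of the indices. For $n\ge8$, antisymmetrize instead in the first eight positions and symmetrize the rest in pairs. By (\ref{dual}), every form $8(\alpha-\beta)\,\epsilon\,\delta\cdots\delta$ vanishes on $\Theta$. By Weyl's theorem these two families span the invariants even and odd under $G_{23}$. Hence (\ref{sel}) holds, and Theorem 3 is proved. \qed

\subsection{Application to two, four and eight photons}
An odd invariant of vectors contains an $\epsilon$, so it exists exactly for even $n\ge8$. The numbers of vectors into which $H$ decays in (\ref{L}) are therefore
\[
n=2,4,6,\dots\quad(\alpha+\beta\ne0),\qquad n=8,10,12,\dots\quad(\alpha+\beta=0).
\]
With photons identified as Cartan's vectors, the four-photon cancellation expected in \cite{F14} holds precisely for the combination $\Psi-\Phi$. It then holds to all orders and extends to six photons. It stops at eight, where the amplitude is proportional to
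\[
\det(x_1,\dots,x_8)\sum_{\sigma\in S_8}{\rm sgn}(\sigma)I_\sigma\not\equiv0 .
\]
The same cancellation removes the two-photon amplitude, whatever spinor pairs occur in intermediate states. Under our assumptions, this mechanism cannot forbid four photons and allow two, as was proposed in \cite{F14}.

\section{Dark matter and the counting of triality sectors}
The numbers 5 and $2/3$ in \cite{F14} come from counting elements of $S_3$. They have exact counterparts for channels. Let $W=V_1\oplus V_2\oplus V_3$, and let $s_n$ be the dimension of the space of $G$-invariant states in $W^{\otimes n}$, $n\ge2$. The triality group acts on this space.

An element of order three fixes no assignment of colours, so its trace is zero. The element $G_{23}$ fixes only the assignment in which all particles are vectors. Its trace is
\[
t_n=\int_{O(8)\setminus SO(8)}(\tr g)^n\,dg ,
\]
with normalized measure. By the character table of $S_3$, the numbers of states in the trivial, sign and two-dimensional representations are
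\[
\frac{s_n+3t_n}6,\qquad\frac{s_n-3t_n}6,\qquad\frac{2s_n}3 .
\]
Triality doublets thus make up exactly $2/3$ of the states for every $n$. The ratio of states in nontrivial representations to invariant states is
\[
\rho_n=\frac{5s_n-3t_n}{s_n+3t_n}.
\]
For odd $n$ we have $t_n=0$ and $\rho_n=5$. For even $n$ we have $0<t_n\le6^n$, because each $g$ in the integral has eigenvalues $+1$ and $-1$. Also $s_n=\int_G(\tr_Wg)^n\,dg$, so $s_n^{1/n}\to24$ along even $n$. Thus $\rho_n$ approaches 5 from below, exponentially fast. The limit is an instance of the known equidistribution of finite symmetries among states \cite{HO}.

The measured ratio of dark to baryonic matter is about $5.36$, with an error near one percent \cite{Planck}, so no average of the $\rho_n$ reproduces it. We have counted states, not energy densities. Relating the two would require a production mechanism and a reason for the other sectors to be invisible, and we derive neither.

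\begin{thebibliography}{99}
\bibitem{Cartan} Cartan \'E. (1966), {\it The Theory of Spinors}, Hermann; reprinted by Dover.
\bibitem{F14} Furui S. (2014), Triality selection rules of Octonion and Quantum Mechanics, arXiv:1409.3761.
\bibitem{F15} Furui S. (2015), Cartan's Supersymmetry and the Decay of a $H^0(0^+)$, arXiv:1504.03795.
\bibitem{F12} Furui S. (2012), The flavor symmetry in the standard model and the triality symmetry, Int. J. Mod. Phys. A {\bf 27}, 1250158.
\bibitem{Weyl} Weyl H. (1946), {\it The Classical Groups}, 2nd ed., Princeton University Press.
\bibitem{Schwarz} Schwarz G.W. (1988), Invariant theory of $G_2$ and $Spin_7$, Comment. Math. Helv. {\bf 63}, 624.
\bibitem{KW} Kotrbat\'y J. and Wannerer T. (2022), Integral geometry on the octonionic plane, arXiv:2209.14979.
\bibitem{PS} Pouliot P. and Strassler M.J. (1995), A chiral $SU(N)$ gauge theory and its non-chiral $Spin(8)$ dual, arXiv:hep-th/9510228.
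\bibitem{Nii} Nii K. (2018), 3d self-dualities, arXiv:1811.09253.
\bibitem{MS} McNamara P.J. and Savage A. (2023), The spin Brauer category, arXiv:2312.11766.
\bibitem{Kup} Kuperberg G. (1996), Spiders for rank 2 Lie algebras, Commun. Math. Phys. {\bf 180}, 109.
\bibitem{BER} Bodish E., Elias B. and Rose D.E.V. (2026), Type $B$ webs, arXiv:2607.13252.
\bibitem{West} Westbury B.W. (2010), Hurwitz' theorem on composition algebras, arXiv:1011.6197, Sect.~4.
\bibitem{HS} Holland J. and Sparling G. (2026), Triality and the Magic Square of Hans Freudenthal, arXiv:2604.09119.
\bibitem{Baez} Baez J.C. (2002), The octonions, Bull. Amer. Math. Soc. {\bf 39}, 145.
\bibitem{GP} Gravier S. and Payan C. (2002), Flips sign\'es et triangulations d'un polygone, European J. Combin. {\bf 23}, 817.
\bibitem{Collins} Collins J.C. (1984), {\it Renormalization}, Cambridge University Press.
\bibitem{HO} Harlow D. and Ooguri H. (2022), A universal formula for the density of states in theories with finite-group symmetry, Class. Quantum Grav. {\bf 39}, 134003.
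\bibitem{Planck} Planck Collaboration (2020), Planck 2018 results. VI. Cosmological parameters, Astron. Astrophys. {\bf 641}, A6.
\end{thebibliography}

\end{document}
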